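\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathfrak F}
\newcommand{\kk}{\mathbf k}

\title{\textbf{Loss of ergodicity in the Rasch model\\ and the exit boundary for binary matrices}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the probability measures on infinite $0$--$1$ matrices for which the row and column sums of every finite corner form a sufficient statistic. The Rasch measures, with independent entries and odds $\alpha_i\beta_j$, belong to this class. We prove that a Rasch measure is an extreme point of the class if and only if both series $\sum\alpha_i/(1+\alpha_i)^2$ and $\sum\beta_j/(1+\beta_j)^2$ diverge. This closes the gap between the necessary and the sufficient conditions obtained by Lauritzen in the 1980s.

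We also show that every extreme measure splits into independent blocks, and we list all possible blocks except the infinite ones whose margins are all nonrandom. This yields de Finetti theorems, with no exchangeability assumption, for the Rasch model and for the $\beta$-model of random graphs.
\end{abstract}

\section{Introduction}

A consistent family of conditional distributions determines a convex set of probability measures, whose extreme points form its \emph{exit boundary}. A general theory of such boundaries was given by Dynkin \cite{Dy}. When the conditional distributions are uniform, one speaks of central measures on a graded graph; see Vershik \cite{V}. In statistics the same question is the search for the extremal family of a system of sufficient statistics, and its answers are theorems of de Finetti type \cite{DF,L88}.

One of the basic examples in this theory has been understood only in part. It comes from Rasch's model of intelligence tests \cite{R}. The data form a binary matrix recording which person solved which item, and the sufficient statistics are its row and column sums. The corresponding boundary problem was studied by Lauritzen \cite{L80,L88}; see also the account in \cite{L03}.

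We now give the definitions. Let $I$ and $J$ be finite or countable sets, whose elements are called \emph{rows} and \emph{columns}, and collectively \emph{lines}. The main case is $I=J=\N$. A Borel probability measure on $\{0,1\}^{I\times J}$ is \emph{central} if, for every finite rectangle, the probability of a pattern in that rectangle depends only on the row and column sums of the pattern.\footnote{Lauritzen calls such measures row-column summarized. They are the central measures of the graded graph whose $n$th level consists of the margins of $n\times n$ matrices, and whose edges are the ways of adding one row and one column.}

Write $x\sim y$ if the matrix $x-y$ has finitely many nonzero entries and all its row and column sums vanish. Central measures are the invariant measures of this equivalence relation. The extreme ones are the \emph{ergodic} ones, that is, those for which every Borel union of classes has measure $0$ or $1$.

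For positive sequences $\alpha=(\alpha_i)_{i\in I}$ and $\beta=(\beta_j)_{j\in J}$, the \emph{Rasch measure} $P_{\alpha,\beta}$ has independent entries with
$$
P_{\alpha,\beta}(x_{ij}=1)=\frac{\alpha_i\beta_j}{1+\alpha_i\beta_j}.
$$
Every Rasch measure is central. The problem is the following.

\medskip
\textbf{Determine the parameters for which $P_{\alpha,\beta}$ is ergodic, and find what other ergodic central measures there are.}
\medskip

For a positive sequence $w$, put $V(w)=\sum_i w_i/(1+w_i)^2$. Lauritzen showed that the condition
\begin{equation}\tag{A}
V(\alpha)=V(\beta)=\infty
\end{equation}
is necessary for ergodicity, and that the stronger condition\footnote{We recall (B) only for comparison; no proof below depends on it.}
\begin{equation}\tag{B}
\sum_{i}\frac{\alpha_i\beta_i}{(1+\alpha_i)(1+\beta_i)(1+\alpha_i\beta_i)}=\infty
\end{equation}
is sufficient. The gap is wide. For $\alpha_i=\beta_i=i^{-s}$ with $s>0$, condition (A) means $s\le1$, while (B) means $s\le1/2$, and renumbering the columns does not enlarge the latter range. To our knowledge the gap has remained open.

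Two neighbouring questions should be distinguished from ours. For measures that are also invariant under permutations of rows and of columns, the boundary was found in \cite{L03}; see also \cite{L08}. We assume no such symmetry. There are also precise descriptions of a uniformly random graph with given degrees \cite{BH,CDS}, in which the edge probabilities stay away from $0$ and $1$. Our problem is concerned precisely with probabilities that approach $0$ or $1$.

The one-dimensional analogue of the problem has a complete answer, due to Pitman \cite{P} and Lauritzen \cite{L88}, and we shall use it. Consider binary sequences whose law becomes exchangeable after each $1$ in position $i$ is discounted by a known weight $w_i$. If $V(w)=\infty$, the extreme laws have independent terms. If $V(w)<\infty$, the sum of the sequence, suitably centred, converges and has to be conditioned on. For matrices the weights are not given in advance, and they must be recovered from the measure.

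We prove that (A) is necessary and sufficient, which settles the first part of the problem. Thus the family of Rasch measures loses ergodicity exactly when the sums of the rows or of the columns become convergent. For the second part we find all ergodic measures up to one kind of block, which we characterize but do not list; see Remark~1.

\section{The main results and remarks on them}

\begin{theorem}\label{t:rasch}
A Rasch measure $P_{\alpha,\beta}$ on $\{0,1\}^{\N\times\N}$ is ergodic if and only if $V(\alpha)=V(\beta)=\infty$.
\end{theorem}

\paragraph{Definition. Irreducible measures and settled lines.}
A matrix $x$ defines a directed graph on $I\sqcup J$, with an arc $i\to j$ if $x_{ij}=1$ and an arc $j\to i$ if $x_{ij}=0$.\footnote{For finite matrices this graph governs the existence of maximum likelihood estimates; see Fischer \cite{Fi}.} A measure is \emph{irreducible} if this graph is almost surely strongly connected. In that case no line is constant.

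A row $i$ is \emph{settled} if there is a nonrandom $\zeta\in\{0,1\}^J$ such that almost surely $x_{ij}=\zeta_j$ for all but finitely many $j$. Its \emph{reduced sum} is then $\sum_j(x_{ij}-\zeta_j)$. The same terms apply to columns.

\paragraph{Definition. The measures $Q_{\alpha,\kk}$.}
Let $\nu_w$ denote the law of a sequence $(\xi_i)$ of independent terms with $\nu_w(\xi_i=1)=w_i/(1+w_i)$. Suppose that $V(\alpha)<\infty$. Put $\xi^0_i=1$ if $\alpha_i>1$ and $\xi^0_i=0$ otherwise. By the Borel--Cantelli lemma, $\nu_\alpha$-almost every $\xi$ differs from $\xi^0$ in finitely many places. Set
$$
N(\xi)=\sum_i(\xi_i-\xi_i^0),\qquad e(k)=\nu_\alpha(N=k),
$$
and, when $e(k)>0$,
$$
\nu_\alpha^k=\nu_\alpha(\,\cdot\mid N=k),\qquad
\gamma(k)=\frac{\min\{e(k-1),e(k+1)\}}{e(k)}.
$$
For integers $\kk=(k_j)_{j\in J}$ with $e(k_j)>0$, let $Q_{\alpha,\kk}$ be the measure under which the columns are independent and column $j$ has law $\nu_\alpha^{k_j}$.

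\begin{theorem}\label{t:list}
{\rm(a)} The ergodic central measures are exactly those obtained as follows. Partition $I\sqcup J$ into classes, each of which is a single line or contains at least two rows and two columns, and order the classes linearly. Put $x_{ij}=1$ if the class of $i$ is above that of $j$, and $x_{ij}=0$ if it is below. Fill the remaining blocks independently, each according to an irreducible ergodic central measure.

{\rm(b)} An irreducible ergodic central measure is of exactly one of three kinds:
\begin{enumerate}
\item $P_{\alpha,\beta}$ with $V(\alpha)=V(\beta)=\infty$;
\item $Q_{\alpha,\kk}$ with $V(\alpha)<\infty$, all $\gamma(k_j)>0$ and $\sum_j\gamma(k_j)=\infty$, or the transpose of such a measure;
\item a \emph{frozen} measure: any two rows, and any two columns, almost surely differ in finitely many places, and every line is settled and has a nonrandom reduced sum.
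\end{enumerate}
All measures of the first two kinds are irreducible, central and ergodic. For a frozen measure, either $I$ and $J$ are both infinite, or both are finite and the measure is uniform on the matrices with given margins.
\end{theorem}

Say that two binary sequences \emph{cross infinitely often} if each has a $1$ in infinitely many places where the other has a $0$.

\begin{corollary}\label{c:df}
Let $I=J=\N$.

{\rm(i)} A measure is a mixture of ergodic Rasch measures if and only if it is central and, almost surely, every two rows and every two columns cross infinitely often.

{\rm(ii)} An ergodic central measure whose probabilities $P(x_{ij}=1)$ are bounded away from $0$ and $1$ is a Rasch measure.
\end{corollary}

\paragraph{Remarks.}
1. \emph{What is not proved.} Infinite frozen blocks do occur (Section~\ref{s:phase}). We do not determine which sequences of reduced sums admit such a measure, or how many measures they admit. This is the only part of the exit boundary that Theorem~\ref{t:list} leaves undescribed. Theorem~\ref{t:rasch} and Corollary~\ref{c:df} do not depend on it.

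2. \emph{Finite matrices.} Let $m_k$ and $n_k$ increase to infinity, with no relation between them. The $\sigma$-algebras generated by the margins of the $m_k\times n_k$ corner and the entries outside it decrease to the invariant $\sigma$-algebra. By the reverse martingale theorem, Theorem~\ref{t:rasch} therefore has the following equivalent form. Sample $x$ from $P_{\alpha,\beta}$, and take the uniform distribution on matrices with the same margins as the $m_k\times n_k$ corner of $x$. These distributions almost surely converge locally to $P_{\alpha,\beta}$ if and only if (A) holds. In particular, under (A) every product $\alpha_i\beta_j$ can be recovered from the margins alone.

3. The crossing condition in Corollary~\ref{c:df}(i) plays the role that recurrence plays in the theorem of Diaconis and Freedman \cite{DF} on mixtures of Markov chains.

\section{Plan of the proof and preliminary lemmas}

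After a reduction to irreducible measures, the proof consists of three assertions.
\begin{itemize}
\item[I.] If two rows differ in infinitely many places, then the rows have weights that are the same in all columns, and the columns are independent (Propositions~\ref{p:hom} and~\ref{p:nec}).
\item[II.] Conversely, this structure implies ergodicity (Proposition~\ref{p:erg}).
\item[III.] If no two rows and no two columns differ in infinitely many places, the measure is frozen (Proposition~\ref{p:frozen}).
\end{itemize}

The classes of $\sim$ are the orbits of a countable group, generated by the involutions that exchange two finite patterns with equal margins. We use two standard consequences. A Borel bijection $T$ with $Tx\sim x$ preserves every central measure. Every set of full central measure contains a union of classes of full measure.

A measure $\nu$ on $\{0,1\}^I$ is \emph{$w$-exchangeable} if
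$$
\nu(A)=\frac{w_a}{w_b}\,\nu(\tau_{ab}A)
$$
for all $a\ne b$ and all Borel $A\subset\{\xi_a=1,\ \xi_b=0\}$, where $\tau_{ab}$ transposes the coordinates $a$ and $b$. For such a measure, ergodicity refers to the group of finite permutations.

\begin{lemma}[\cite{P,L88}]\label{l:seq}
If $V(w)=\infty$, the ergodic $w$-exchangeable measures are the measures $\nu_{tw}$ with $0<t<\infty$ and the point masses at the two constant sequences. If $V(w)<\infty$, they are the measures $\nu_w^k$ and the same two point masses.
\end{lemma}

\begin{proof}
Let $V(w)=\infty$. We quote the following result from \cite{L88}, in the form given in \cite[Theorem 7]{BCRT}: if $\sum_i\min(w_i,1/w_i)=\infty$, then every $w$-exchangeable measure is a mixture of the measures $\nu_{tw}$, $t\in[0,\infty]$, and each of these is trivial on permutation-invariant events. The values $t=0,\infty$ give the point masses. An ergodic measure is extreme, so it is one of these measures.

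Let $V(w)<\infty$, and let $\nu$ be $w$-exchangeable. For fixed $a$,
$$
\nu(\xi_i=1,\ \xi_a=0)\le w_i/w_a,\qquad \nu(\xi_i=0,\ \xi_a=1)\le w_a/w_i .
$$
The first bound is summable over $\{i:w_i\le1\}$ and the second over $\{i:w_i>1\}$. So almost every nonconstant sequence differs from $\xi^0$ in finitely many places. Each level set of $N$ is a single countable orbit, on which $w$-exchangeability determines the measure up to a factor.
\end{proof}

\begin{lemma}\label{l:prod}
Let $P$ be a measure on a finite or countable product $\prod_s\Omega_s$ of standard Borel spaces, and let a countable group $G_s$ act on $\Omega_s$. Suppose that $P$ is quasi-invariant under each $G_s$, with Radon--Nikodym derivatives that depend only on the $s$th coordinate. If every marginal $P_s$ is $G_s$-ergodic, then $P=\bigotimes_sP_s$, and $P$ is ergodic under the joint action.
\end{lemma}

\begin{proof}
Let $B$ be an event determined by the coordinates other than $s$. The image of $P(\,\cdot\cap B)$ on $\Omega_s$ transforms under $G_s$ with the same derivatives as $P_s$. Its density with respect to $P_s$ is therefore invariant, hence constant. Thus each coordinate is independent of all the others.

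By Fubini's theorem, a jointly invariant function is almost surely independent of any finite set of coordinates. It is constant by Kolmogorov's zero-one law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:list}(a)]
If $x\sim y$, the arcs of $x$ that are reversed in $y$ form a finite graph with equal in-degree and out-degree at every vertex. This graph is a union of arc-disjoint directed cycles. Conversely, reversing a directed cycle gives an equivalent matrix. Such a reversal does not change which vertices can be reached from which.

For an ergodic measure the reachability relation is therefore nonrandom. Take its strongly connected components as the classes, and extend their partial order to a linear order in which all arcs between classes point downward. The entries between classes are then as stated. A class with more than one vertex contains a cycle, and so contains at least two rows and two columns.

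Now fix any ordered partition as in the theorem, and consider the matrices with the prescribed entries between classes. In such a matrix every directed cycle lies within one class. These matrices thus form an invariant set, on which $\sim$ is generated by the relations in the separate blocks. An invariant event of one block is an invariant event of the whole matrix. Both directions now follow from Lemma~\ref{l:prod}.
\end{proof}

\section{Homogeneity along a pair of rows}

For rows $a\ne b$, let
$$
D_{ab}=\{j:x_{aj}\ne x_{bj}\}.
$$
Let $\F_{ab}$ be the $\sigma$-algebra generated by the entries outside these two rows and by the sums $x_{aj}+x_{bj}$, $j\in J$. The set $D_{ab}$ is $\F_{ab}$-measurable. Fix an enumeration of $J$. If $D_{ab}=\{j_1<j_2<\cdots\}$ is infinite, put $\varepsilon_n=x_{aj_n}$.

The matrix is determined by $\varepsilon$ together with the data generating $\F_{ab}$. A finite permutation of $\varepsilon$ that keeps these data fixed produces an equivalent matrix.\footnote{Comparing two rows only where they differ is Rasch's device for separating the parameters \cite{R}. Reshuffling these entries is also a known way of sampling finite matrices with given margins \cite{Ve}.} We write $\tau^j_{ab}$ for the map that transposes the entries $(a,j)$ and $(b,j)$.

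\begin{proposition}\label{p:hom}
Let $P$ be irreducible, central and ergodic, and suppose that $P(|D_{ab}|=\infty)>0$ for some pair of rows. Then all the sets $D_{ab}$ are almost surely infinite, and there is a positive sequence $\alpha$ such that
\begin{equation}\label{e:hom}
P(A)=\frac{\alpha_a}{\alpha_b}\,P(\tau^j_{ab}A)
\end{equation}
for all $a\ne b$, all $j$, and all Borel $A\subset\{x_{aj}=1,\ x_{bj}=0\}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the sequence $\varepsilon$ is Bernoulli.} The event $\{|D_{ab}|=\infty\}$ is invariant, so it has probability $1$. By centrality, $\varepsilon$ is exchangeable under $P(\,\cdot\mid B)$ for every $B\in\F_{ab}$ of positive measure. In particular, the frequency $\theta$ of ones in $\varepsilon$ exists almost surely.

Changing finitely many entries of $x$ replaces an initial segment of $\varepsilon$ by another finite word, and this does not affect $\theta$. By ergodicity, $\theta$ is constant. De Finetti's theorem, applied under each $P(\,\cdot\mid B)$, shows that $\varepsilon$ is an i.i.d.\ Bernoulli($\theta$) sequence independent of $\F_{ab}$.

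\emph{Step 2: $0<\theta<1$.} Suppose that $\theta=1$. Then for almost every $x$, no matrix $y\sim x$ has a column $j$ with $y_{aj}=0$ and $y_{bj}=1$. Take such an $x$ that is strongly connected and has $D_{ab}$ infinite. Choose a simple directed path from $b$ to $a$, and a column $j\in D_{ab}$ not on this path. The arcs $a\to j\to b$ close the path into a cycle. Reversing the cycle gives $y\sim x$ with $y_{aj}=0$ and $y_{bj}=1$, a contradiction. The case $\theta=0$ is symmetric.

\emph{Step 3: all pairs of rows.} Let $c$ be a third row. Given $\F_{ab}$, this row is known, while the entries $x_{aj}$, $j\in D_{ab}$, are i.i.d.\ and nondegenerate. Hence $D_{ac}$ is almost surely infinite, and so is $D_{bc}$. Applying this once more, we reach every pair of rows. Steps 1 and 2 then hold for every pair, with some $\theta_{ab}\in(0,1)$.

\emph{Step 4: the weights.} Put $\rho_{ab}=\theta_{ab}/(1-\theta_{ab})$, so that $\rho_{ba}=1/\rho_{ab}$. On the event $j\in D_{ab}$, the map $\tau^j_{ab}$ flips one term of $\varepsilon$, whose index is $\F_{ab}$-measurable. By Step 1, formula \eqref{e:hom} holds with $\rho_{ab}$ in place of $\alpha_a/\alpha_b$.

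Let $a,b,c$ be distinct. There is a column $j$ in which $(x_{aj},x_{bj},x_{cj})$ equals $(1,0,0)$ or $(1,1,0)$ with positive probability. In the first case, moving the $1$ from $a$ to $b$ and then to $c$ has the same result as moving it directly from $a$ to $c$. In the second case, so does moving a $1$ from $b$ to $c$ and then a $1$ from $a$ to $b$. In either case $\rho_{ab}\rho_{bc}=\rho_{ac}$. Hence $\rho_{ab}=\alpha_a/\alpha_b$ for some $\alpha$.
\end{proof}

To turn this into a list of measures, we need the probability that two rows differ in a given column. Below, $\asymp$ denotes equality up to positive factors depending only on $\alpha_a$ and $\alpha_b$.

\begin{lemma}\label{l:diff}
Let $a\ne b$. For $0<t<\infty$,
$$
\nu_{t\alpha}(\xi_a\ne\xi_b)\asymp \frac{t}{(1+t)^2}.
$$
If $V(\alpha)<\infty$ and $e(k)>0$, then
$$
\nu^k_\alpha(\xi_a\ne\xi_b)\asymp\gamma(k).
$$
\end{lemma}

\begin{proof}
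The first probability equals $(\alpha_a+\alpha_b)t/[(1+\alpha_at)(1+\alpha_bt)]$.

For the second, put $f(k)=\nu_\alpha(N-\xi_a-\xi_b=k)$ and $\pi_s=\nu_\alpha(\xi_a+\xi_b=s)$. By independence,
$$
e(k)=\pi_0f(k)+\pi_1f(k-1)+\pi_2f(k-2),\qquad
\nu^k_\alpha(\xi_a\ne\xi_b)=\frac{\pi_1f(k-1)}{e(k)} .
$$
The first formula shows that $e(k-1)$ and $e(k+1)$ are both at least $\min(\pi_0,\pi_2)f(k-1)$.

The sequence $f$ is unimodal, being a limit of shifted laws of finite sums of independent Bernoulli variables. So $f(k-1)$ is at least as large as all the values to its left, or as all the values to its right. Accordingly $e(k-1)\le f(k-1)$ or $e(k+1)\le f(k-1)$. Thus $\min\{e(k-1),e(k+1)\}\asymp f(k-1)$.
\end{proof}

The measure $\nu_\alpha^k$ is carried by one orbit of the finite permutations, and gives positive mass to each of its points. By the lemma, this orbit is a constant sequence if $\gamma(k)=0$, and consists of nonconstant sequences if $\gamma(k)>0$.

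\begin{proposition}\label{p:nec}
Under the hypotheses of Proposition~\ref{p:hom}, either $P=P_{\alpha,\beta}$ with $V(\alpha)=V(\beta)=\infty$, or $P=Q_{\alpha,\kk}$ with $V(\alpha)<\infty$, all $\gamma(k_j)>0$ and $\sum_j\gamma(k_j)=\infty$.
\end{proposition}

\begin{proof}
By \eqref{e:hom}, the law of each column is $\alpha$-exchangeable. It is ergodic, because a permutation-invariant event of one column is invariant under $\sim$. Also by \eqref{e:hom}, Lemma~\ref{l:prod} applies to the groups of finite permutations within the columns. So the columns are independent.

Irreducibility excludes constant columns. By Lemma~\ref{l:seq}, column $j$ has law $\nu_{\beta_j\alpha}$ with $0<\beta_j<\infty$ if $V(\alpha)=\infty$, and law $\nu_\alpha^{k_j}$ with $\gamma(k_j)>0$ if $V(\alpha)<\infty$.

Since $D_{ab}$ is infinite, $\sum_jP(x_{aj}\ne x_{bj})=\infty$. By Lemma~\ref{l:diff}, this means $V(\beta)=\infty$ in the first case and $\sum_j\gamma(k_j)=\infty$ in the second.
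\end{proof}

\section{Which measures are ergodic, and how the others decompose}

\begin{proposition}\label{p:erg}
Suppose that the columns are independent under $P$, that each has an ergodic $\alpha$-exchangeable law, and that all the sets $D_{ab}$ are almost surely infinite. Then $P$ is central and ergodic.
\end{proposition}

\begin{proof}
Formula \eqref{e:hom} holds for $P$. Two patterns with equal column sums are connected by transpositions within columns. If their row sums are also equal, the factors in \eqref{e:hom} cancel. So $P$ is central.

Let $h$ be a bounded Borel function that is constant on the classes of $\sim$, and fix $a\ne b$. Given $\F_{ab}$, the sequence $\varepsilon$ is i.i.d.\ with odds $\alpha_a/\alpha_b$, and $h$ is invariant under its finite permutations. By the Hewitt--Savage zero-one law and Fubini's theorem, $h$ coincides almost surely with an $\F_{ab}$-measurable function.

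The map $\tau^j_{ab}$ leaves the data generating $\F_{ab}$ unchanged, and it preserves null sets. Therefore $h\circ\tau^j_{ab}=h$ almost surely, although $\tau^j_{ab}$ changes the row sums. This holds for all $a$, $b$ and $j$. So $h$ is almost surely invariant under the finite permutations within each column, and it is constant by Lemma~\ref{l:prod}.
\end{proof}

By Lemmas~\ref{l:seq} and~\ref{l:diff} and the Borel--Cantelli lemma, the proposition applies to all measures of the first two kinds in Theorem~\ref{t:list}(b), after transposition if necessary. These measures are irreducible, since any two rows cross infinitely often and no column is constant.

\begin{proof}[Proof of Theorem~\ref{t:rasch}]
We have just proved sufficiency. For necessity, suppose that $V(\alpha)<\infty$. Then the first column is settled. Its reduced sum is invariant under $\sim$, and it is nonconstant because it is a sum of independent nondegenerate terms. The case $V(\beta)<\infty$ follows by transposition.
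\end{proof}

\paragraph{The components of a nonergodic Rasch measure.}
Let $V(\alpha)<\infty$ and $V(\beta)=\infty$. Conditioning on the reduced column sums gives
\begin{equation}\label{e:dec}
P_{\alpha,\beta}=\int Q_{\alpha,\kk}\,\varrho(d\kk),
\end{equation}
where the $k_j$ are independent under $\varrho$ and
$$
\varrho(k_j=k)=\frac{e(k)\beta_j^{\,k}}{\sum_le(l)\beta_j^{\,l}} .
$$
The sets $D_{ab}$ are infinite almost surely under $P_{\alpha,\beta}$, hence also under $\varrho$-almost every $Q_{\alpha,\kk}$. By Proposition~\ref{p:erg}, formula \eqref{e:dec} is the ergodic decomposition. In other words, the reduced column sums generate the invariant $\sigma$-algebra.

\section{Frozen margins}

\begin{proposition}\label{p:frozen}
Let $P$ be irreducible, central and ergodic. Suppose that almost surely any two rows, and any two columns, differ in finitely many places. Then $P$ is frozen. If one of the sets $I$, $J$ is finite, then both are, and $P$ is uniform on the matrices with given margins.
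\end{proposition}

\begin{proof}
No column is constant, so every column lies in some $D_{ab}$. Hence $J$ is finite if $I$ is, and conversely by transposition. In the finite case an ergodic measure is uniform on one class. From now on $I$ and $J$ are infinite.

The numbers $c(j,l)=\sum_i(x_{ij}-x_{il})$ are invariant, hence nonrandom. So are the numbers of zeros and of ones in each column, which may be infinite.

We claim that some column $l$ has at least two zeros and two ones. Otherwise every column has exactly one $1$ or exactly one $0$. Since columns differ in finitely many places, the same alternative holds for all of them, say the first. Exchanging two columns then gives an equivalent matrix. So $P(x_{aj}=1)$ does not depend on $j$, and it is positive for some $a$. With positive probability, row $a$ then has infinitely many ones. The corresponding columns lie in $D_{ab}$ for every $b\ne a$, a contradiction.

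Fix such a column $l$, and rows $a\ne b$ with $P(x_{al}=x_{bl}=0)>0$. Let
$$
J_0=\{j\ne l:c(j,l)\le0\}.
$$
For $j\in J_0$, condition on the entries outside the columns $j$ and $l$ and on all the sums $x_{ij}+x_{il}$. This determines the set $S$ of rows in which the two columns differ. Let $n=|S|$. Column $j$ has $s=(n+c(j,l))/2\le n-s$ ones in $S$, and by centrality all their positions are equally likely.

If $a,b\in S$, the conditional probabilities that $(x_{aj},x_{bj})$ equals $(1,1)$ and $(1,0)$ are, respectively,
$$
\frac{s(s-1)}{n(n-1)}\le\frac{s(n-s)}{n(n-1)} .
$$
For each integer $K$, the event $\{|D_{ab}\setminus\{j,l\}|\le K\}$ is determined by the conditioning. Therefore
$$
P\bigl(x_{aj}=x_{bj}=1,\ x_{al}=x_{bl}=0,\ |D_{ab}|\le K\bigr)
\le P\bigl(j\in D_{ab},\ |D_{ab}|\le K+2\bigr).
$$
The sum of the right-hand side over $j\in J_0$ is at most $K+2$.

Since $K$ is arbitrary, on the event $x_{al}=x_{bl}=0$ almost surely only finitely many $j\in J_0$ have $x_{aj}=x_{bj}=1$. As $D_{ab}$ is finite, row $a$ then has finitely many ones in $J_0$. The latter event is invariant and has positive probability, so it holds almost surely. It then holds for every row.

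Interchanging zeros and ones, we find that every row has finitely many zeros in $\{j:c(j,l)>0\}$. So every row is settled. Its reduced sum is invariant, hence nonrandom. The statement for columns follows by transposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:list}(b)]
If two rows differ in infinitely many places with positive probability, apply Proposition~\ref{p:nec}. If two columns do, apply it to the transpose. Otherwise apply Proposition~\ref{p:frozen}. The converse for the first two kinds was proved after Proposition~\ref{p:erg}.

The three kinds are distinct. Infinite differences occur both between rows and between columns in the first kind, in exactly one of the two directions in the second, and in neither in the third.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:df}]
(i) Under (A), the crossing property follows from the Borel--Cantelli lemma. Conversely, if a central measure has this property, so do almost all its ergodic components. The property implies irreducibility and excludes the second and third kinds.

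(ii) No entry is nonrandom, so there is only one block. Along a settled line, the variances of the entries tend to zero. Hence no line is settled, which leaves only the first kind.
\end{proof}

\section{Phase transition, random graphs}\label{s:phase}

Take $\alpha_i=i^{-s}$ and $\beta_j=j^{-t}$ with real $s$ and $t$. The law of every finite corner is analytic in $(s,t)$, but the invariant $\sigma$-algebra has three regimes.
\begin{itemize}
\item On the closed square $|s|,|t|\le1$, the measure is ergodic.
\item If $|s|>1\ge|t|$, the reduced column sums become invariants. By \eqref{e:dec} there are no others, and the components retain $\alpha$ but not $\beta$. The case $|t|>1\ge|s|$ is the transpose.
\item If $|s|,|t|>1$, any two rows and any two columns differ in finitely many places. All blocks of almost every component are then frozen.
\end{itemize}

In the last regime infinite frozen blocks can appear. For $(s,t)=(-2,2)$ we have $P(x_{ij}=1)=i^2/(i^2+j^2)$, which lies in $[1/5,4/5]$ on the square $[n,2n]^2$. Given an ordered pair of rows, or of columns, of this square, the probability that they never show the pattern $(1,0)$ in it is at most $(24/25)^n$. So almost surely all sufficiently large squares are strongly connected. They overlap, and hence lie in one infinite block.

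The exit boundary is not closed. Indeed, replacing all parameters after the $n$th by $1$ shows that every Rasch measure is a weak limit of ergodic ones.

We conclude with the corresponding result for simple graphs on $\N$, with edge indicators $x_{ab}$. Call a measure central if the probability of each finite induced subgraph depends only on the degrees of its vertices. The relation $\sim$ now consists of the finite changes that preserve all degrees. The \emph{$\beta$-model} $P_\beta$ has independent edges with odds $\beta_a\beta_b$; see \cite{CDS}.

\begin{theorem}
The measure $P_\beta$ is ergodic if and only if $V(\beta)=\infty$. An ergodic central measure on graphs is a $\beta$-model if and only if the neighbourhoods of every two vertices almost surely cross infinitely often.
\end{theorem}

\begin{proof}
Put $D_{ab}=\{j\notin\{a,b\}:x_{aj}\ne x_{bj}\}$. Let $\F_{ab}$ be generated by the sums $x_{aj}+x_{bj}$, $j\notin\{a,b\}$, by $x_{ab}$, and by the edges disjoint from $\{a,b\}$. As before, finite permutations of $\varepsilon$ preserve all degrees. The transpositions $\tau^j_{ab}$ of the pairs $\{a,j\}$ and $\{b,j\}$ generate all finite permutations of the set of pairs.

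If $V(\beta)<\infty$, the reduced degree of a vertex is a nonconstant invariant of $P_\beta$. Let $V(\beta)=\infty$. Then neighbourhoods cross infinitely often, by the Borel--Cantelli lemma. As in Proposition~\ref{p:erg}, a bounded invariant function is almost surely invariant under all $\tau^j_{ab}$, and so under all finite permutations of the pairs. The weights $w_{\{a,b\}}=\beta_a\beta_b$ satisfy $V(w)=\infty$, so the function is constant by Lemma~\ref{l:seq}.

Conversely, let $P$ be ergodic and central with the crossing property. Step 1 of Proposition~\ref{p:hom} applies to every pair of vertices, and crossing gives $0<\theta_{ab}<1$. Step 4, with $j\notin\{a,b,c\}$, gives weights $\beta_a$ satisfying \eqref{e:hom}. So $P$ is $w$-exchangeable for $w_{\{a,b\}}=\beta_a\beta_b$. It is ergodic under permutations of the pairs, because permutation-invariant events are invariant under $\sim$.

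Suppose that $V(w)<\infty$. By Lemma~\ref{l:seq}, the graph is then empty, or complete, or differs in finitely many edges from the graph with edge set $\{\beta_a\beta_b>1\}$. In each case, if $\beta_a\le\beta_b$, only finitely many neighbours of $a$ are not adjacent to $b$. This contradicts crossing.

Hence $V(w)=\infty$. By Lemma~\ref{l:seq}, the edges are independent with odds $u\beta_a\beta_b$ for some $0<u<\infty$. Thus $P=P_{\sqrt u\,\beta}$.
\end{proof}

\end{document}
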